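\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[centering,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\nb}[1]{\|#1\|_{\mathcal C^\beta}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\Inv}{\mathcal M_1(F\mid\mathbb P)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{hypH}{Hypothesis H}
\newtheorem*{hypHp}{Hypothesis H$'$}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
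\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\numberwithin{equation}{section}

\title[Random equilibrium states by exchanging futures]{Equilibrium states of hyperbolic random dynamical systems by exchanging futures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Amorim, Castro, Saussol and Vaienti on random Anosov maps with a random mixing time. Each uniformly H\"older potential has exactly one relative equilibrium state, and its quenched correlations decay exponentially, with constants in $L^p$ when the mixing times have exponential tails. The proof rests on one estimate for atomic measures, obtained by letting two independent orbits exchange their futures. It uses no transfer operators, projective cones, Markov partitions or absolute continuity of holonomies, and it allows a stable bundle of any dimension.
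\end{abstract}

\keywords{Thermodynamic formalism; random Anosov maps; equilibrium states; decay of correlations}
\subjclass[2020]{37D20; 37D35; 37H05}
\maketitle
\tableofcontents

\section{Introduction}

A uniformly hyperbolic map $T$ has many invariant measures. Thermodynamic formalism chooses among them by fixing a potential $\phi$ and maximising $h_\nu(T)+\int\phi\,\dd\nu$. By the work of Sinai, Ruelle and Bowen \cite{Sinai,Ruelle,Bowen}, for a mixing Anosov diffeomorphism and a H\"older potential the maximiser is unique and exponentially mixing.

For a random system $F(\omega,x)=(\theta\omega,T_\omega x)$, the law $\P$ of the environment is prescribed, entropy is measured along the fibres, and one asks for decay of correlations in almost every environment. The general theory is due to Bogensch\"utz and Kifer \cite{Bog,Kifer,KL}. Gundlach and Kifer studied random hyperbolic sets through random Markov partitions \cite{GK99}, and derived uniqueness of equilibrium states from random forms of expansiveness and specification \cite{GK00}. Under the mixing condition of Huang, Lian and Lu \cite{HLL}, which is uniform in $\omega$, Liu \cite{Liu} used Birkhoff cones to prove quenched exponential decay for the SRB measure.

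Amorim, Castro, Saussol and Vaienti \cite{ACSV} recently treated all uniformly H\"older potentials, with a mixing time depending on $\omega$, when the stable bundle is one-dimensional. They build Banach spaces and cones from stable leaves and holonomy Jacobians, and obtain a spectral decomposition of the transfer cocycle from contraction of Hilbert metrics. A weak Gibbs estimate shows that the resulting measure is an equilibrium state. Uniqueness comes from measurable partitions subordinate to the stable foliation and a Hopf argument.

In this paper we prove their two main theorems by an elementary argument, which also removes the restriction on the dimension. The mixing hypothesis provides time intervals of bounded length, which we call \emph{bridges}, across which the past of any orbit can be joined to the future of any other. Give each orbit the weight $\exp\sum_j\psi_j(T^j_\omega x)$, for a sequence of potentials $(\psi_j)$ that makes the weights summable over $x\in M$. Draw two orbits independently, using two sequences that agree after time $a$. At a bridge after time $a$ the orbits can exchange their futures. This changes their joint weight by a bounded factor, and it almost reverses the sign of $f(T^n_\omega x)-f(T^n_\omega y)$ at a much later time $n$. So each bridge cancels a fixed fraction of the mass, and the two expectations of $f\circ T^n_\omega$ differ by $O(\rho^{G})$, where $\rho<1$ and $G$ counts the bridges in $[a,n]$.

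This estimate, Proposition \ref{prop:memory}, does three jobs. It shows that our atomic measures converge. Applied to a change of the potential at a single time, it gives decay of correlations. Since it is uniform in the potential, it also identifies the derivative of the pressure, and this gives uniqueness. Existence is a compactness argument. Besides standard measure theory and Birkhoff's theorem, we quote only the stable manifold theorem and the two general facts about relative entropy in Proposition \ref{prop:classical}.

The ingredients have precedents. Exchanging parts of two independent configurations is a known device in statistical mechanics, where it underlies van den Berg's disagreement percolation \cite{vdB} and the swapping maps of \cite{AC}. Removing a small fraction of the mass while keeping the rest regular is the scheme of coupling proofs \cite{Young,BL,KKM}; see \cite{Stenlund} for sequences of Anosov maps. Describing Gibbs states through the cost of modifying an orbit goes back to Capocaccia and Ruelle \cite{Cap,Ruelle}. Killough and Putnam \cite{KP} built the measure of maximal entropy from heteroclinic points, and \cite{PP} contains a related construction of equilibrium states. Existence from expansiveness and uniqueness from differentiability of the pressure are classical \cite[Chapters 8 and 9]{Walters}. Our contribution is to perform the exchange directly on orbits, with a Lipschitz cut-off in place of a Markov structure, and with atomic measures so that no Jacobian appears.

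Section \ref{sec:setup} states the results and Section \ref{sec:examples} gives an example. Section \ref{sec:geom} introduces bridges, and Section \ref{sec:swap} proves the main estimate. The measure is constructed in Section \ref{sec:measure}. Sections \ref{sec:exist} and \ref{sec:unique} deal with existence and uniqueness, and Section \ref{sec:main} concludes.

\section{Setup and main results}\label{sec:setup}

Let $M$ be a closed connected Riemannian manifold with distance $d$. Let $\theta$ be a homeomorphism of a compact metric space $\Omega$, with an ergodic invariant Borel probability $\P$. As in \cite{ACSV}, a \emph{regular random dynamical system} is a homeomorphism $F(\omega,x)=(\theta\omega,T_\omega x)$ of $\Omega\times M$ such that the $T_\omega$ are $\mathcal C^2$ diffeomorphisms and the $\mathcal C^2$ norms of $T_\omega$ and $(T_\omega)^{-1}$ are bounded in $\omega$. We write $F^n(\omega,x)=(\theta^n\omega,T^n_\omega x)$ for $n\in\Z$.

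Fix $\beta\in(0,1]$; larger exponents admit only constant functions on $M$. Let $[f]_\beta$ be the H\"older seminorm and $\nb f=\|f\|_\infty+[f]_\beta$. A \emph{uniform $\beta$-H\"older potential} is a measurable $\phi:\Omega\times M\to\R$ such that $\nb{\phi_\omega}$ is essentially bounded, where $\phi_\omega=\phi(\omega,\cdot)$. After changing $\phi$ on a null set of fibres, we may assume that it is Borel and that the bound holds for all $\omega$. Put $S_n\phi=\sum_{j=0}^{n-1}\phi\circ F^j$.

\subsection{Relative entropy and pressure}

Let $\Inv$ be the set of $F$-invariant probabilities $\nu(\dd\omega,\dd x)=\nu_\omega(\dd x)\P(\dd\omega)$. Let $\mathcal B_\Omega$ be the $\sigma$-algebra of Borel sets $A\times M$. For a finite measurable partition $\xi$ of $\Omega\times M$, put $\xi_n=\bigvee_{j=0}^{n-1}F^{-j}\xi$.

\begin{definition}
The \emph{relative entropy} of $\nu\in\Inv$ and the \emph{relative pressure} of $\phi$ are
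\[
h_\nu(F\mid\P)=\sup_\xi\lim_{n\to\infty}\frac1nH_\nu(\xi_n\mid\mathcal B_\Omega),\qquad
\Ptop(\phi)=\sup_{\nu\in\Inv}\Big(h_\nu(F\mid\P)+\int\phi\,\dd\nu\Big).
\]
A measure attaining the last supremum is a \emph{$\P$-relative equilibrium state} for $\phi$.
\end{definition}

A set $D\subset M$ is \emph{$(\omega,n,\eta)$-spanning} if for each $x\in M$ some $y\in D$ satisfies $d(T^j_\omega x,T^j_\omega y)\le\eta$ for $0\le j<n$. Let $\Sp_n(\omega,\eta)$ be the infimum of $\sum_{y\in D}e^{S_n\phi(\omega,y)}$ over such sets. The following are the relative generator theorem and the relative variational principle. Neither involves hyperbolicity or mixing.

\begin{proposition}[{\cite{Bog,Kifer}, \cite[Section 1]{KL}}]\label{prop:classical}
Let $F$ be a regular random dynamical system and $\phi$ a uniform $\beta$-H\"older potential.
\begin{enumerate}
\item[(a)] Let $\nu\in\Inv$ and let $\xi$ be a finite measurable partition. If $\mathcal B_\Omega$ and the partitions $F^j\xi$, $j\in\Z$, generate the Borel $\sigma$-algebra modulo $\nu$, then $h_\nu(F\mid\P)=\inf_n\frac1nH_\nu(\xi_n\mid\mathcal B_\Omega)$.
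\item[(b)] For $\P$-almost every $\omega$,
\[
\Ptop(\phi)=\lim_{\eta\to0}\liminf_{n\to\infty}\frac1n\log\Sp_n(\omega,\eta)
=\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log\Sp_n(\omega,\eta).
\]
\end{enumerate}
\end{proposition}

\subsection{Main theorems}

Let $W^u_\eta(\omega,x)=\{y:d(T^j_\omega x,T^j_\omega y)\le\eta\text{ for all }j\le0\}$.

\begin{hypH}
The following two conditions hold.
\begin{enumerate}
\item[\textbf{(H1)}] For almost every $\omega$ and all $x$ there is a splitting $T_xM=E^s(\omega,x)\oplus E^u(\omega,x)$, invariant under the maps $DT_\omega$, such that for a constant $\lambda_0>0$,
\[
\|DT_\omega v\|\le e^{-\lambda_0}\|v\|\quad(v\in E^s),\qquad
\|DT_\omega v\|\ge e^{\lambda_0}\|v\|\quad(v\in E^u).
\]
\item[\textbf{(H2)}] For all small $\eta>0$ and all $\delta>0$, the mixing time
\[
N(\omega)=\inf\{n\ge1:T^n_\omega W^u_\eta(\omega,x)\text{ is $\delta$-dense in $M$ for all }x\in M\}
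\]
satisfies $\P[N\le B]>0$ for some $B<\infty$.
\end{enumerate}
\end{hypH}

\begin{hypHp}
Hypothesis H holds, together with the following condition.
\begin{enumerate}
\item[\textbf{(H2$'$)}] For $N$ as in \textbf{(H2)}, put $N_0=0$ and $N_k(\omega)=N_{k-1}(\omega)+N(\theta^{N_{k-1}(\omega)}\omega)$. There are $c,I,\iota>0$, depending on $\delta$ and $\eta$, with $\P[N_k\ge ck]\le Ie^{-\iota k}$ for all $k\ge1$.
\end{enumerate}
\end{hypHp}

\begin{maintheorem}\label{thm:A}
If a regular random dynamical system satisfies Hypothesis H, then each uniform $\beta$-H\"older potential $\phi$ has exactly one $\P$-relative equilibrium state $\upsilon$.
\end{maintheorem}

For this measure, write
\[
\mathrm{Cor}_n(\omega;f,g)=\int_M(f\circ T^n_\omega)\,g\,\dd\upsilon_\omega-\int_Mf\,\dd\upsilon_{\theta^n\omega}\int_Mg\,\dd\upsilon_\omega.
\]

\begin{maintheorem}\label{thm:B}
In the setting of Theorem \ref{thm:A}, there are $\Lambda\in(0,1)$ and a measurable $C:\Omega\to\R$ such that, for almost every $\omega$, all $n\ge1$ and all $f,g\in\mathcal C^\beta(M)$,
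\[
\max\big\{|\mathrm{Cor}_n(\omega;f,g)|,\ |\mathrm{Cor}_n(\theta^{-n}\omega;f,g)|\big\}\le C(\omega)\Lambda^n\nb f\nb g.
\]
Under Hypothesis H$'$, for each $p\in[1,\infty)$ one can choose $\Lambda$ and $C$ with $C\in L^p(\Omega,\P)$.
\end{maintheorem}

Both theorems are proved in Section \ref{sec:main}.

\begin{remark}
In \cite{ACSV} the hyperbolic splitting is required to come from deterministic cone fields and to have $\dim E^s=1$. The other assumptions are the same, so the statements above contain Theorems A and B of \cite{ACSV}.
\end{remark}

\section{Examples}\label{sec:examples}

The examples in \cite[Section 3]{ACSV} satisfy Hypothesis H$'$. In the following one, both bundles can have dimension greater than one.

\begin{example}
Let $A$ be a hyperbolic automorphism of $\mathbb T^d$, with an adapted flat metric. Put $T_\omega x=Ax+b(\omega)$, where $b:\Omega\to\mathbb T^d$ is continuous. The set $T^n_\omega W^u_\eta(\omega,x)$ is a translate of $A^nW$, where $W$ is the local unstable set of $0$ for $A$. These sets increase to the unstable manifold of $0$, which is dense. So $N$ is a finite constant and Hypothesis H$'$ holds.
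\end{example}

\section{Geometry of orbits and bridges}\label{sec:geom}

From now on we assume Hypothesis H. When $\omega$ is fixed, we identify $x\in M$ with its orbit and write $x_j=T^j_\omega x$ for $j\in\Z$. Intervals of time consist of integers. Two orbits are \emph{$\eta$-close} on an interval if $d(x_j,y_j)\le\eta$ for all $j$ in it. Let $\Omega_0$ be a $\theta$-invariant Borel set of full measure on which \textbf{(H1)} holds.

Hyperbolicity is used only through expansiveness and local product structure, in the following standard form (compare \cite{GK99} and \cite[Section 3]{Liu}).

\begin{proposition}\label{prop:geom}
There are $\e_0,C_0>0$ and $\tau\in(0,1)$ such that the following hold for $\omega\in\Omega_0$.
\begin{enumerate}
\item[\textbf{(G1)}] If $x,y$ are $\e_0$-close on $[a,b]$, where $a=-\infty$ and $b=\infty$ are allowed, then
\[
d(x_j,y_j)\le C_0\max\{\tau^{j-a},\tau^{b-j}\}\qquad(j\in[a,b]).
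\]
In particular, orbits that are $\e_0$-close on $\Z$ coincide.
\item[\textbf{(G2)}] For each $\eta>0$ there is $\delta>0$, independent of $\omega$, such that if $d(x_k,y_k)\le\delta$, then some orbit is $\eta$-close to $x$ on $(-\infty,k]$ and to $y$ on $[k,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Unit vectors of $E^u(\omega,x)$ have images of length at least $e^{\lambda_0}$, and those of $E^s(\omega,y)$ have images of length at most $e^{-\lambda_0}$. By the $\mathcal C^2$ bound, the angle between these spaces, read in a chart, is uniformly positive when $d(x,y)$ is small or zero. Interchanging $x$ and $y$ shows that their dimensions are complementary.

For \textbf{(G1)}, fix $\tau\in(e^{-\lambda_0},1)$ and write $v_j=\exp_{x_j}^{-1}y_j=v^s_j+v^u_j$. Then $v_{j+1}=DT_{\theta^j\omega}v_j+O(\|v_j\|^2)$. For small $\e_0$ and $j<b$, the inequality $\|v^u_j\|\ge\|v^s_j\|$ therefore passes from $j$ to $j+1$ and implies $\|v^u_{j+1}\|\ge\tau^{-1}\|v^u_j\|$. Iterating up to time $b$ gives $\|v_j\|\le C_0\tau^{b-j}$. If $\|v^s_j\|\ge\|v^u_j\|$, the same argument backwards gives $\|v_j\|\le C_0\tau^{j-a}$.

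For \textbf{(G2)}, apply the Hadamard--Perron theorem for sequences of maps \cite[Theorem 6.2.8]{KH} in exponential charts along $x$ and $y$. Given $\gamma>0$, it provides, for all $r$ below a uniform threshold, a $\gamma$-Lipschitz graph through $x_k$ over the $r$-ball of $E^u$, whose orbits are $O(r)$-close to $x$ on $(-\infty,k]$. It also provides such a graph through $y_k$ over $E^s$, whose orbits are $O(r)$-close to $y$ on $[k,\infty)$. Take $\gamma$ small compared with the angle above and $r$ small compared with $\eta$. The two graphs meet if $\delta$ is small compared with $r$.
\end{proof}

We now fix the constants. Put $\e=\e_0/3$, and let $\delta$ be given by \textbf{(G2)} for $\e/4$. Let $N$ be the mixing time for this $\delta$ and a small $\eta\le\e/4$. Choose an integer $B$ with $\P[N\le B]>0$; under Hypothesis H$'$, also take $B\ge2c$. Fix a finite partition $\mathcal Q$ of $M$ into sets of diameter at most $\e$.

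\begin{definition}[Bridges]
An interval $[k,l]$ with $1\le l-k\le B$ is a \emph{bridge} for $\omega$ if, for all $x,y\in M$, some orbit is $\e/2$-close to $x$ on $(-\infty,k]$ and to $y$ on $[l,\infty)$. Let $G_\omega(a,b)$ be the largest number of bridges in $[a,b]$ that overlap at most at their endpoints.
\end{definition}

By compactness, the set of $\omega$ for which a given interval is a bridge is closed, so $G_\omega(a,b)$ is measurable. Also $G_{\theta\omega}(a,b)=G_\omega(a+1,b+1)$.

\begin{lemma}\label{lem:count}
There are $\alpha>0$ and an almost surely finite random variable $R\ge0$ such that
\[
\min\{G_\omega(0,n),G_\omega(-n,0)\}\ge\alpha n\qquad\text{for all }n>R(\omega).
\]
Under Hypothesis H$'$, they can be chosen so that $\int e^{\gamma R}\,\dd\P<\infty$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
Suppose that $N(\theta^k\omega)\le B$ and put $l=k+N(\theta^k\omega)$. Given $x,y$, there is an orbit $v$ that is $\e/4$-close to $x$ on $(-\infty,k]$ and has $d(v_l,y_l)\le\delta$. Applying \textbf{(G2)} to $v$ and $y$ at time $l$ shows that $[k,l]$ is a bridge. Keeping every $B$th such $k$, we get
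\[
G_\omega(a,b)\ge B^{-1}\,\#\{k\in[a,b-B]:N(\theta^k\omega)\le B\}.
\]
Let $R$ be the supremum of the $n$ for which the asserted inequality fails, or $0$ if there is none. By Birkhoff's theorem for $\theta$ and $\theta^{-1}$, it is almost surely finite if $\alpha<\P[N\le B]/B$.

Assume Hypothesis H$'$. Let $n\ge c$ and $k=\lfloor n/c\rfloor$. If $N_k<ck$, the intervals $[N_{i-1},N_i]$, $1\le i\le k$, lie in $[0,n]$. At least $k/2\ge n/(4c)$ of them have length at most $2c$, and these are bridges. With $\alpha=1/(4c)$ we obtain $\P[G_\omega(0,n)<\alpha n]\le Ie^{-\iota\lfloor n/c\rfloor}$. The variable $G_\omega(-n,0)$ has the same law as $G_\omega(0,n)$. Summing over $n$ shows that $R$ has an exponential tail.
\end{proof}

We shrink $\Omega_0$, keeping it invariant and of full measure, so that each $\omega\in\Omega_0$ has infinitely many bridges in both directions of time.

\section{Exchanging futures}\label{sec:swap}

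Fix $\omega\in\Omega_0$. Let $\psi=(\psi_j)_{j\in\Z}$ be a sequence in $\mathcal C^\beta(M)$ with $\psi_j\le0$ for large $|j|$, and put
\[
W_\psi(x)=\exp\sum_{j\in\Z}\psi_j(x_j)\in[0,\infty),\qquad Z_\psi=\sum_{x\in M}W_\psi(x).
\]
We call $\psi$ \emph{summable} if $0<Z_\psi<\infty$. In that case only countably many orbits have positive weight, and $\mu_\psi=Z_\psi^{-1}\sum_xW_\psi(x)\delta_x$ is a probability measure on $M$.

\begin{proposition}[Loss of memory]\label{prop:memory}
For each $K>0$ there are $C>0$ and $\rho\in(0,1)$, independent of $\omega$, with the following property. Let $a\le n$, and let $\psi,\psi'$ be summable sequences with $\psi_j=\psi'_j$ for $j>a$ and
\begin{equation}\label{eq:holder}
[\psi_j]_\beta,\ [\psi'_j]_\beta\le K\big(1+\dist(j,[a,n])\big)\qquad(j\in\Z).
\end{equation}
Then, for all $f\in\mathcal C^\beta(M)$,
\[
|\mu_\psi(f\circ T^n_\omega)-\mu_{\psi'}(f\circ T^n_\omega)|\le C\rho^{G_\omega(a,n)}\nb f.
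\]
If instead $n\le a$ and $\psi_j=\psi'_j$ for $j<a$, the same holds with $[n,a]$ and $G_\omega(n,a)$.
\end{proposition}

We work with pairs of orbits $z=(x,y)\in M^2$ and write $\bar z=(y,x)$. With the maximum metric on $M^2$, properties \textbf{(G1)} and \textbf{(G2)} hold for pairs. Put
\[
V(z)=\mu_\psi(\{x\})\,\mu_{\psi'}(\{y\}),\qquad \hat f(z)=f(x_n)-f(y_n).
\]
Thus $\sum_zV(z)=1$ and $\hat f(\bar z)=-\hat f(z)$, and we have to bound $\sum_zV(z)\hat f(z)$. In this section, constants depend only on $K$, $\beta$, $M$ and the constants of Section \ref{sec:geom}.

The fraction of the mass of $z$ that has not yet been cancelled will be a number $r(z)$. Put $\kappa=\tau^{\beta/3}$. We call $r:M^2\to(0,1]$ \emph{$k$-regular} if
\[
|\log r(z)-\log r(w)|\le\kappa^{m-k}\quad\text{whenever $m\ge k$ and $z,w$ are $\e$-close on $(-\infty,m]$.}
\]
A $k$-regular function is $k'$-regular for all $k'\ge k$. The next lemma describes what happens at one bridge.

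\begin{lemma}\label{lem:bridge}
There are constants $C>0$ and $\rho\in(\kappa,1)$ with the following property. Under the assumptions of the first part of Proposition \ref{prop:memory}, let $[k,l]\subset[a,n]$ be a bridge and let $r$ be $k$-regular. Then there is an $l$-regular function $r'\le\rho r$ such that
\[
\Big|\sum_zV(z)\big(r(z)-r'(z)\big)\hat f(z)\Big|\le C\tau^{\beta(n-l)}\nb f\sup r.
\]
\end{lemma}

\begin{proof}
The proof has four steps. No constant in it depends on $r$.

\step{1}{We define the exchange rates.}

Put
\[
\Delta(z,z')=\max\Big\{\sup_{j\le k}d(z'_j,z_j),\ \sup_{j\ge l}d(z'_j,\bar z_j)\Big\},
\]
and call $z'$ a \emph{swap} of $z$ if $\Delta(z,z')<\e$. The function $\Delta$ is symmetric. Since $[k,l]$ is a bridge, each $z$ has a swap with $\Delta\le\e/2$. If two swaps of $z$ lie in the same element of $\mathcal Q\times\mathcal Q$ at each time in $(k,l)$, they are $2\e$-close on $\Z$ and so are equal. Hence $z$ has at most $(\#\mathcal Q)^{2B}$ swaps. By \textbf{(G1)}, each of them satisfies
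\begin{equation}\label{eq:swap}
d(z'_j,z_j)\le C_0\tau^{k-j}\quad(j\le k),\qquad d(z'_j,\bar z_j)\le C_0\tau^{j-l}\quad(j\ge l).
\end{equation}

Let $\Psi_j(x,y)=\psi_j(x)+\psi'_j(y)$, so that $[\Psi_j]_\beta\le2K(1+|j-l|)$. For $j\ge l$ we have $\psi_j=\psi'_j$, and therefore $\Psi_j(z_j)=\Psi_j(\bar z_j)$. By \eqref{eq:swap} and $l-k\le B$, the series
\[
L(z,z')=\sum_{j\in\Z}\big(\Psi_j(z'_j)-\Psi_j(z_j)\big)
\]
converges absolutely for each swap, and $|L|\le C$. Moreover $V(z')=e^{L(z,z')}V(z)$, also when $V(z)=0$. Define
\[
J(z,z')=\big(\e-\Delta(z,z')\big)\Big(e^{L(z,z')}\,\frac{r(z')}{r(z)}\Big)^{1/2}
\]
if $z'$ is a swap of $z$, and $J(z,z')=0$ otherwise. Put $u(z)=\sum_{z'}J(z,z')$. Regularity with $m=k$ gives $|\log r(z')-\log r(z)|\le1$ for swaps. Consequently
\begin{equation}\label{eq:ubound}
C^{-1}\le u\le C.
\end{equation}

\step{2}{We show that $\big|\sum_zV(z)r(z)u(z)\hat f(z)\big|\le C\tau^{\beta(n-l)}\nb f\sup r$.}

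The rates satisfy detailed balance: the quantity
\[
V(z)r(z)J(z,z')=\big(\e-\Delta(z,z')\big)_+\big(V(z)r(z)V(z')r(z')\big)^{1/2}
\]
is symmetric in $z$ and $z'$. It is summable by \eqref{eq:ubound}, so
\[
\sum_zV(z)r(z)u(z)\hat f(z)=\frac12\sum_{z,z'}V(z)r(z)J(z,z')\big(\hat f(z)+\hat f(z')\big).
\]
For a swap, \eqref{eq:swap} gives $|\hat f(z)+\hat f(z')|=|\hat f(z')-\hat f(\bar z)|\le C\tau^{\beta(n-l)}\nb f$. The claim follows.

\step{3}{We show that, if $m\ge l$ and $z,w$ are $\e$-close on $(-\infty,m]$, then}
\begin{equation}\label{eq:ureg}
|u(z)-u(w)|\le C\kappa^{m-l}.
\end{equation}

By \eqref{eq:ubound} we may assume that $m-l$ exceeds a large constant. By symmetry it suffices to bound $u(z)-u(w)$ from above. Put $s=\lfloor(l+m)/2\rfloor$ and $t=\tau^{(m-l)/2}\le\kappa^{m-l}$. Let $z'$ be a swap of $z$. By \textbf{(G1)},
\begin{equation}\label{eq:old}
d(w_j,z_j)\le C_0\tau^{m-j}\quad(j\le m),\qquad d(z'_j,\bar z_j)\le C_0\tau^{j-l}\quad(j\ge l).
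\end{equation}
In particular $d(z'_s,\bar w_s)\le Ct\le\delta$. By \textbf{(G2)} we can choose $w'$ that is $\e$-close to $z'$ on $(-\infty,s]$ and to $\bar w$ on $[s,\infty)$. The map $z'\mapsto w'$ is injective: two swaps of $z$ with the same image are $2\e$-close on $(-\infty,s]$ and on $[l,\infty)$, hence equal.

Since $z'$ and $\bar w$ are $2\e$-close on $[l,m]$, the pair $w'$ is $3\e$-close to $z'$ on $(-\infty,m]$ and to $\bar w$ on $[l,\infty)$. As $3\e=\e_0$, property \textbf{(G1)} gives
\begin{equation}\label{eq:new}
d(w'_j,z'_j)\le C_0\tau^{m-j}\quad(j\le m),\qquad d(w'_j,\bar w_j)\le C_0\tau^{j-l}\quad(j\ge l).
\end{equation}

We compare $J(z,z')$ with $J(w,w')$, using the first estimates in \eqref{eq:old} and \eqref{eq:new} for $j\le s$ and the second ones for $j>s$. The distances defining $\Delta(z,z')$ and $\Delta(w,w')$ differ by at most $Ct$ for $j\le s$, and both are at most $Ct$ for $j>s$. So
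\[
|\Delta(z,z')-\Delta(w,w')|\le Ct.
\]
If $w'$ is not a swap of $w$, this already gives $J(z,z')\le Ct$. If it is a swap, the same splitting gives
\begin{align*}
|L(z,z')-L(w,w')|&\le C\sum_{j\le s}(1+|j-l|)\tau^{\beta(m-j)}+C\sum_{j>s}(1+|j-l|)\tau^{\beta(j-l)}\\
&\le C(1+m-l)\,t^\beta\le C\kappa^{m-l}.
\end{align*}
Finally, fix a constant $m_0\ge0$ with $C_0\tau^{m_0}\le\e$. By \eqref{eq:new}, $z'$ and $w'$ are $\e$-close on $(-\infty,m-m_0]$. Hence regularity gives
\[
|\log r(z)-\log r(w)|+|\log r(z')-\log r(w')|\le\kappa^{m-k}+\kappa^{m-m_0-k}\le C\kappa^{m-l}.
\]
In both cases $J(z,z')\le J(w,w')+C\kappa^{m-l}$. Summing over the boundedly many swaps $z'$ and using injectivity proves \eqref{eq:ureg}.

\step{4}{We define $r'$.}

Let $C_1\ge1$ be a constant for which \eqref{eq:ubound} and \eqref{eq:ureg} hold, and put
\[
\sigma=\frac{1-\kappa}{2C_1},\qquad r'=(1-\sigma u)\,r,\qquad \rho=1-\frac{\sigma}{C_1}\in(\kappa,1).
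\]
Then $\sigma u\le1/2$ and $0<r'\le\rho r$. For $m,z,w$ as in Step 3,
\[
|\log r'(z)-\log r'(w)|\le\kappa^{m-k}+2\sigma C_1\kappa^{m-l}\le\kappa^{m-l},
\]
because $l\ge k+1$. So $r'$ is $l$-regular. Since $r-r'=\sigma ru$, Step 2 gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:memory}]
Let $G=G_\omega(a,n)$, and choose bridges $[k_i,l_i]\subset[a,n]$, $1\le i\le G$, with $l_i\le k_{i+1}$. Then $n-l_i\ge G-i$. Start with $r_0=1$ and apply Lemma \ref{lem:bridge} at each bridge in turn. This gives $l_i$-regular functions $r_i\le\rho^i$. Writing $1=r_G+\sum_{i=1}^G(r_{i-1}-r_i)$, we obtain
\[
\Big|\sum_zV(z)\hat f(z)\Big|\le\Big(2\rho^G+C\sum_{i=1}^G\rho^{i-1}\tau^{\beta(G-i)}\Big)\nb f\le C\rho^G\nb f,
\]
since $\tau^\beta<\rho$. The argument used only \textbf{(G1)}, \textbf{(G2)} and the definition of a bridge. These are unchanged by $j\mapsto-j$, which gives the last assertion.
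\end{proof}

\section{The candidate measure and its decay of correlations}\label{sec:measure}

\subsection{Finite-time measures}

Fix a uniform $\beta$-H\"older potential $\phi$ and a point $o\in M$. For $\omega\in\Omega_0$ and $a\le b$, let $p$ and $q$ be the orbits with $p_a=o$ and $q_b=o$. Define
\[
\psi^{a,b}_j=\begin{cases}
-(a-j)\,d(\cdot,p_j),&j<a,\\
\phi_{\theta^j\omega},&a\le j\le b,\\
-(j-b)\,d(\cdot,q_j),&j>b.
\end{cases}
\]
The terms outside $[a,b]$ act as boundary conditions: an orbit has positive weight only if it approaches $p$ in the past and $q$ in the future. Write $Z_n(\omega)$ for the total weight of $\psi^{0,n-1}$.

\begin{lemma}\label{lem:Z}
The sequences $\psi^{a,b}$ are summable, and $\limsup_{n}\frac1n\log Z_n(\omega)=\Ptop(\phi)$ almost surely.
\end{lemma}

\begin{proof}
Replacing $\omega$ by $\theta^a\omega$, we may take $[a,b]=[0,n-1]$.

\step{1}{We bound $Z_n$ from above.}

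Let $D$ be $(\omega,n,\e)$-spanning. Encode $x\in M$ by a point $y\in D$ that is $\e$-close to it on $[0,n-1]$, and by one symbol for each $j\notin[0,n-1]$. The symbol is $*$ if $x_j$ is within $\e$ of $p_j$ (for $j<0$) or of $q_j$ (for $j\ge n$). Otherwise it is the element of $\mathcal Q$ containing $x_j$. Orbits with the same code are $2\e$-close on $\Z$, so the code determines $x$.

By \textbf{(G1)}, $S_n\phi(\omega,x)\le S_n\phi(\omega,y)+C$. A symbol other than $*$ at distance $i$ from $[0,n-1]$ contributes a factor at most $e^{-\e i}$ to the weight. Summing over codes and taking the infimum over $D$, we get
\begin{equation}\label{eq:upper}
Z_n(\omega)\le e^C\prod_{i\ge1}\big(1+\#\mathcal Q\,e^{-\e i}\big)^2\,\Sp_n(\omega,\e)<\infty.
\end{equation}

\step{2}{We bound $Z_n$ from below and conclude.}

Given $m\ge1$, choose bridges $[k,l]$ and $[k',l']$ with $l\le-m$ and $k'\ge n+m$. Let $D$ be the set of orbits that are $\e$-close to $p$ on $(-\infty,k]$ and to $q$ on $[l',\infty)$. For any $y$, use the first bridge to join $p$ to $y$, and the second to join the resulting orbit to $q$. This gives an element of $D$ that is $\e$-close to $y$ on $[l,k']$. By \textbf{(G1)}, $D$ is $(\omega,n,C_0\tau^m)$-spanning.

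Again by \textbf{(G1)}, elements of $D$ approach $p$ and $q$ exponentially. So the sum of their boundary terms is at least $-A$, where $A<\infty$ depends only on $k$ and $l'-n$. Thus
\begin{equation}\label{eq:lower}
Z_n(\omega)\ge e^{-A}\,\Sp_n(\omega,C_0\tau^m)>0.
\end{equation}
This proves summability.

Keep $m$ and $[k,l]$ fixed. For infinitely many $n$ a bridge starts at $n+m$, and along these $n$ we can keep $A$ bounded. By \eqref{eq:lower} and \eqref{eq:upper},
\[
\liminf_n\frac1n\log\Sp_n(\omega,C_0\tau^m)\le\limsup_n\frac1n\log Z_n(\omega)\le\limsup_n\frac1n\log\Sp_n(\omega,\e).
\]
Let $m\to\infty$ and apply Proposition \ref{prop:classical}(b), noting that $\Sp_n(\omega,\eta)$ is non-increasing in $\eta$.
\end{proof}

Write $\mu^\omega_{a,b}=\mu_{\psi^{a,b}}$. This measure depends measurably on $\omega$. Indeed, the weight is a Borel function of $(\omega,x)$, and the set where it is positive has countable fibres. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris}, such a Borel set is a countable disjoint union of Borel graphs.

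\subsection{Convergence, invariance and decay of correlations}

\begin{proposition}\label{prop:measure}
For $\omega\in\Omega_0$, the measures $\mu^\omega_{a,b}$ converge weakly to a probability $\upsilon_\omega$ as $a\to-\infty$ and $b\to\infty$. The measure $\upsilon=\upsilon_\omega(\dd x)\P(\dd\omega)$ belongs to $\Inv$. There are $C>0$ and $\rho\in(0,1)$ such that, for $f,g\in\mathcal C^\beta(M)$,
\begin{align}
|\mu^\omega_{a,b}(f\circ T^n_\omega)-\upsilon_{\theta^n\omega}(f)|&\le C\big(\rho^{G_\omega(a,n)}+\rho^{G_\omega(n,b)}\big)\nb f&&(a\le n\le b),\label{eq:conv}\\
|\mathrm{Cor}_n(\omega;f,g)|&\le C\rho^{G_\omega(0,n)}\nb f\nb g&&(n\ge0).\label{eq:cor}
\end{align}
These constants do not depend on $\omega$, and depend on $\phi$ only through an upper bound for $\sup_\omega\nb{\phi_\omega}$.
\end{proposition}

\begin{proof}
Put $K=1+\sup_\omega\nb{\phi_\omega}+(\diam M)^{1-\beta}$. The sequence $\psi^{a,b}$ satisfies \eqref{eq:holder} relative to any subinterval of $[a,b]$. Let $a'\le a\le n\le b\le b'$. Apply Proposition \ref{prop:memory} to $\psi^{a,b}$ and $\psi^{a',b}$, and its reversed form to $\psi^{a',b}$ and $\psi^{a',b'}$. This gives
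\[
|\mu^\omega_{a,b}(f\circ T^n_\omega)-\mu^\omega_{a',b'}(f\circ T^n_\omega)|\le C\big(\rho^{G_\omega(a,n)}+\rho^{G_\omega(n,b)}\big)\nb f.
\]
The case $n=0$ proves convergence, since $\mathcal C^\beta(M)$ is dense in $\mathcal C^0(M)$. By construction $(T_\omega)_*\mu^\omega_{a,b}=\mu^{\theta\omega}_{a-1,b-1}$. Hence $(T_\omega)_*\upsilon_\omega=\upsilon_{\theta\omega}$ and $\upsilon\in\Inv$. Letting $a'\to-\infty$ and $b'\to\infty$ gives \eqref{eq:conv}.

For \eqref{eq:cor} we may assume that $\nb g=1/2$. Let $a\le0\le n\le b$, $\psi=\psi^{a,b}$ and $\mu=\mu_\psi$. Form $\psi'$ by adding $\log(1+g)$ to $\psi_0$. Since $[\log(1+g)]_\beta\le1$, Proposition \ref{prop:memory} applies on $[0,n]$. We have $\mu_{\psi'}=(1+g)\mu/\mu(1+g)$, and so
\begin{align*}
\big|\mu\big((f\circ T^n_\omega)g\big)-\mu(f\circ T^n_\omega)\mu(g)\big|
&=\mu(1+g)\,\big|\mu_{\psi'}(f\circ T^n_\omega)-\mu(f\circ T^n_\omega)\big|\\
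&\le C\rho^{G_\omega(0,n)}\nb f.
\end{align*}
Now let $a\to-\infty$ and $b\to\infty$.
\end{proof}

\section{Existence of equilibrium states}\label{sec:exist}

This is the usual argument for expansive systems, carried out relative to the base.

\begin{proposition}\label{prop:exist}
The potential $\phi$ has a $\P$-relative equilibrium state.
\end{proposition}

\begin{proof}
The set $\Inv$ is non-empty and weakly compact. The map $\nu\mapsto\int\phi\,\dd\nu$ is continuous on it, because all these measures project to $\P$ and $\omega\mapsto\phi_\omega$ is a limit of continuous maps in $L^1(\P;\mathcal C^0(M))$. It remains to show that the relative entropy is upper semicontinuous at each $\nu_0\in\Inv$.

Choose a finite partition $\xi$ into sets $\Omega\times U$ with $\diam U\le\e$ and $\nu_0(\Omega\times\partial U)=0$. By \textbf{(G1)}, the partitions $F^j\xi$ separate the points of each fibre over $\Omega_0$. So Proposition \ref{prop:classical}(a) applies to every $\nu\in\Inv$. With martingale convergence, it gives
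\[
h_\nu(F\mid\P)=\inf_n\frac1nH_\nu(\xi_n\mid\mathcal B_\Omega)=\inf_{n,\zeta}\frac1nH_\nu(\xi_n\mid\zeta),
\]
where $\zeta$ ranges over the finite partitions into sets $A\times M$ with $\P(\partial A)=0$. The elements of $\xi_n\vee\zeta$ have $\nu_0$-null boundaries, so each function $\nu\mapsto H_\nu(\xi_n\mid\zeta)$ is continuous at $\nu_0$. The infimum is therefore upper semicontinuous there.
\end{proof}

\section{Uniqueness of equilibrium states}\label{sec:unique}

\begin{proposition}\label{prop:unique}
Every $\P$-relative equilibrium state $\nu$ for $\phi$ equals the measure $\upsilon$ of Proposition \ref{prop:measure}.
\end{proposition}

\begin{proof}
Let $f:\Omega\times M\to\R$ be Lipschitz. For $t\in[0,1]$, let $Z^t_n$, $\mu^{\omega,t}_{a,b}$ and $\upsilon^t$ be the objects of Section \ref{sec:measure} for the potential $\phi+tf$. The constants in \eqref{eq:conv} can be taken independent of $t$. Put $e_m(\omega)=\rho^{G_\omega(-m,0)}+\rho^{G_\omega(0,m)}$. Then $e_m\le2$, and $e_m\to0$ on $\Omega_0$.

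\step{1}{We show that $\Ptop(\phi+tf)\le\Ptop(\phi)+t\int f\,\dd\upsilon^t$.}

Fix $t$. Since $Z^0_n/Z^t_n=\mu^{\omega,t}_{0,n-1}(e^{-tS_nf(\omega,\cdot)})$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log Z^t_n(\omega)\le\log Z^0_n(\omega)+t\sum_{j=0}^{n-1}\mu^{\omega,t}_{0,n-1}(f_{\theta^j\omega}\circ T^j_\omega).
\end{equation}
By \eqref{eq:conv}, for $m\le j<n-m$ the $j$th term of the sum differs from $\upsilon^t_{\theta^j\omega}(f_{\theta^j\omega})$ by at most $Ce_m(\theta^j\omega)$, where $C$ now depends on $f$. The other $2m$ terms are bounded. By Birkhoff's theorem, almost surely all limit points of the sum divided by $n$ lie within $C\int e_m\,\dd\P$ of $\int f\,\dd\upsilon^t$. As $m$ is arbitrary, this average converges to $\int f\,\dd\upsilon^t$. Divide \eqref{eq:jensen} by $n$ and apply Lemma \ref{lem:Z}.

\step{2}{We let $t$ tend to zero.}

Since $\nu$ is an equilibrium state for $\phi$,
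\[
\Ptop(\phi+tf)\ge h_\nu(F\mid\P)+\int(\phi+tf)\,\dd\nu=\Ptop(\phi)+t\int f\,\dd\nu.
\]
By Step 1, $\int f\,\dd\nu\le\int f\,\dd\upsilon^t$ for $0<t\le1$. For $\omega\in\Omega_0$, estimate \eqref{eq:conv} shows that $t\mapsto\upsilon^t_\omega(f_\omega)$ is the uniform limit of the continuous functions $t\mapsto\mu^{\omega,t}_{-m,m}(f_\omega)$. It is therefore continuous, and dominated convergence gives $\int f\,\dd\nu\le\int f\,\dd\upsilon$. The same holds for $-f$. Lipschitz functions determine a measure, so $\nu=\upsilon$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An equilibrium state exists by Proposition \ref{prop:exist}, and it equals $\upsilon$ by Proposition \ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $\alpha,R$ from Lemma \ref{lem:count} and $C,\rho$ from Proposition \ref{prop:measure}. For any $\Lambda\in[\rho^\alpha,1)$ and all $n\ge1$,
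\[
\max\big\{\rho^{G_\omega(0,n)},\rho^{G_\omega(-n,0)}\big\}\le\Lambda^{n-R(\omega)}.
\]
Indeed, this follows from Lemma \ref{lem:count} if $n>R(\omega)$, and otherwise the right-hand side is at least $1$. Apply \eqref{eq:cor} at $\omega$ and at $\theta^{-n}\omega$, and use $G_{\theta^{-n}\omega}(0,n)=G_\omega(-n,0)$. This gives both estimates with $C(\omega)=C\Lambda^{-R(\omega)}$.

Under Hypothesis H$'$, take $\Lambda=\max\{\rho^\alpha,e^{-\gamma/p}\}$, with $\gamma$ as in Lemma \ref{lem:count}. Then $C(\omega)^p\le C^pe^{\gamma R(\omega)}$, which is integrable.
\end{proof}

\begin{remark}
If $N\le B$ almost surely, then $G_\omega(0,n)\ge\lfloor n/B\rfloor$, and \eqref{eq:cor} gives exponential decay with a constant independent of $\omega$. This strengthening is stated without proof in \cite[Section 2]{ACSV}.
\end{remark}

\end{document}
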